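\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\cov}{C^*_{\mathrm{cov}}}
\newcommand{\rankone}[2]{#1\otimes\overline{#2}}
\newcommand{\Ff}{\mathcal F}
\newcommand{\Gg}{\mathcal G}
\newcommand{\Hh}{\mathcal H}
\newcommand{\Kk}{\mathcal K}
\newcommand{\Oo}{\mathcal O}

\begin{document}

\title[Discrete product systems and the vacuum state]
{Faithful representations of discrete product systems,\\ and the vacuum state}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be a product system of Hilbert spaces over the positive cone $P$ of a
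free product of totally-ordered amenable groups. A theorem of Fowler
characterizes the faithful representations of $\cov(P,E)$ by a condition which
involves only the finite-dimensional fibers. We give a short, self-contained
proof. Fowler's condition produces approximate vacuum vectors, so any
representation which satisfies it weakly contains the Fock representation; and
a wandering subspace built from a F{\o}lner set shows that the Fock
representation is faithful. The proof uses no coactions, conditional
expectations or aperiodic sequences.
\end{abstract}

\maketitle

\section*{Introduction}

Uniqueness theorems for algebras of isometries go back to Coburn
\cite{coburn}, who treated a single nonunitary isometry. His result was
extended to families with orthogonal ranges by Cuntz \cite{cuntz}, to positive
cones of totally-ordered abelian groups by Douglas \cite{douglas} and Murphy
\cite{murphy}, and to Nica's quasi-lattice ordered groups \cite{nica} by Laca
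and Raeburn \cite{lacarae}. Discrete product systems provide a common setting
for these theorems. Their algebras were introduced by Dinh \cite{dinh}, and for
a system $E$ over a quasi-lattice ordered semigroup $P$, Fowler and Raeburn
\cite{fowrae} constructed an algebra $\cov(P,E)$ which is universal for
covariant representations.

Roughly speaking, the criterion of \cite{fowrae} says that a representation is
faithful if the ranges of finitely many nontrivial fibers never fill the
Hilbert space. The simplicity of $\Oo_\infty$ shows that this is too much to ask
of infinite-dimensional fibers. When $P$ comes from a free product of
totally-ordered amenable groups, Fowler \cite[Theorem~2.3]{fowler} found the
exact condition: one tests the finite-dimensional fibers and ignores the rest.

Fowler's proof embeds $\cov(P,E)$ in a twisted semigroup crossed product, and
takes from \cite{fowrae} both the faithfulness of the canonical expectation and
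a formula for norms in its range. The expectation is then implemented spatially,
using one recursive construction to suppress long monomials and a second,
modeled on Cuntz's aperiodic sequences, to suppress off-diagonal ones.
Uniqueness theorems for product systems of Hilbert bimodules have since been
proved by Fowler \cite{fowler2}, Fletcher \cite{fletcher}, and Kwa\'sniewski and
Larsen \cite{kl1,kl2}. These also proceed through an expectation and an analysis
of the core. Their spatial hypothesis involves all the fibers, so it does not
cover every faithful representation of $\Oo_\infty$; in \cite{kl1,kl2} a weaker
algebraic condition, Toeplitz covariance, is shown to characterize faithfulness
on the core.

Here we prove Fowler's theorem by comparing a representation $\phi$ directly
with the Fock representation $l$. In place of an operator-valued expectation we
recover a single state, the vacuum state. For this it is enough to find unit
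vectors which are almost annihilated by finitely many of the operators
$\phi(x)^*$ (Lemma~\ref{lemma:vacuum}). Such vectors suppress all nonscalar
monomials at once, diagonal or not, and so the question of aperiodicity never
arises. It remains to see that $l$ is faithful, and we do this with a Wold
decomposition over a finite subset of an amenable group
(Lemma~\ref{lemma:wold}). Beyond the definitions, we use only F{\o}lner's
criterion and the amenability of direct sums of amenable groups.

Several of the ideas have antecedents. Treating separately the faithfulness of
$l$ and the passage from $\phi$ to $l$ is standard, and is explicit in
\cite{kl1}. States determined by a few relations have been used to prove
simplicity by Mitchell and Paschke \cite{mp}, and to prove uniqueness theorems
by Brown, Nagy and Reznikoff \cite{bnr}. Moving far out in an
infinite-dimensional fiber is the idea behind \cite[Lemma~2.5]{fowler}, and the
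map from the free product to the direct sum comes from
\cite[Proposition~4.3]{lacarae}. Lemma~\ref{lemma:wold} adapts the
wandering-subspace proof of the Wold decomposition (see \cite{popescu1} for
isometries with orthogonal ranges). We use it much as Popescu uses his Poisson
kernels \cite{popescu2}, with F{\o}lner averaging in the role of the radial
limit. What we contribute is the resulting direct argument, which we have not
found in the literature.

\section{Product systems over free products}

Throughout, $(G^\lambda,P^\lambda)$, $\lambda\in\Lambda$, are totally-ordered
amenable groups. Thus $P^\lambda$ is a subsemigroup of $G^\lambda$ with
$P^\lambda\cap(P^\lambda)^{-1}=\{e\}$ and
$P^\lambda\cup(P^\lambda)^{-1}=G^\lambda$. Let $P:=*P^\lambda$ be the
subsemigroup of $*G^\lambda$ which the $P^\lambda$ generate, and write $s\le t$
if $t\in sP$. We need two facts about $P$.

\begin{lemma}\label{lemma:order}
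\textup{(1)} Elements of $P$ with a common upper bound are comparable.

\textup{(2)} There is a homomorphism $\theta$ of $P$ into an amenable group
$\Gg$ such that $\theta(s_1\dotsm s_n)\ne e$ whenever $n\ge1$ and
$s_1,\dots,s_n\in P\setminus\{e\}$.
\end{lemma}

\begin{proof}
Each $P^\lambda\setminus\{e\}$ is closed under multiplication, so no letters
cancel when reduced words in $P$ are multiplied. Hence the elements of $P$ below
a reduced word $r_1\dotsm r_m$ are those of the form $r_1\dotsm r_{k-1}a$, where
$e\le a\le r_k$ in the factor containing $r_k$. These form a chain, which
gives~(1).

For (2), let $\theta$ be the canonical map into $\Gg:=\bigoplus G^\lambda$. The
$\lambda$-coordinate of $\theta(s_1\dotsm s_n)$ is the product of the letters
from $P^\lambda\setminus\{e\}$ which occur in the $s_k$, and for some $\lambda$
there is at least one such letter.
\end{proof}

Our terminology is that of \cite{fowrae,fowler}; the countability and
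separability assumptions made there will play no part. A \emph{product system}
over $P$ is a semigroup $E$ with a homomorphism $p:E\to P$ whose fibers $E_s$
are nonzero Hilbert spaces, such that multiplication induces unitaries
$E_s\otimes E_t\to E_{st}$. The fiber $E_e$ is spanned by a unit vector
$\Omega$, the identity of $E$. A \emph{representation} of $E$ in a nonzero
unital $C^*$-algebra $B$ is a multiplicative map $\phi:E\to B$ with
\[
\phi(y)^*\phi(x)=\ip xy 1\qquad\text{when $p(x)=p(y)$.}
\]
Such a map is linear and isometric on each fiber, and $\phi(\Omega)=1$. The
basic example is the \emph{Fock representation} $l$ on
$\Ff:=\bigoplus_{s\in P}E_s$, given by $l(x)y=xy$. Note that
\begin{equation}\label{eq:vacuum}
l(x)\Omega=x,\qquad\text{and}\qquad l(x)^*\Omega=0\quad\text{if $p(x)\ne e$.}
\end{equation}

Let $\rho^\phi_s:\Kk(E_s)\to B$ be the homomorphism which sends the rank-one
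operator $\rankone xy$ to $\phi(x)\phi(y)^*$. If $\dim E_s<\infty$, then
$\rho^\phi_s(1)=\sum_u\phi(u)\phi(u)^*$, summed over an orthonormal basis of
$E_s$. Following \cite[Definition~1.5]{fowler}, we call $\phi$ \emph{covariant}
if for all $S\in\Kk(E_s)$ and $T\in\Kk(E_t)$,
\begin{equation}\label{eq:nica}
\rho^\phi_s(S)\rho^\phi_t(T)=
\begin{cases}
\rho^\phi_{s\vee t}\bigl((S\otimes1)(T\otimes1)\bigr)
 &\text{if $s,t$ have a common upper bound,}\\
0&\text{otherwise.}
\end{cases}
\end{equation}
By Lemma~\ref{lemma:order}(1), $s\vee t$ is here just the larger of $s$ and $t$,
and covariance reduces to an orthogonality relation.

\begin{lemma}\label{lemma:covariance}
Let $\phi$ be a representation of $E$.

\textup{(1)} If $x\in E_s$ and $y\in E_{sr}$, then $\phi(x)^*\phi(y)=\phi(z)$,
where $z:=l(x)^*y\in E_r$.

\textup{(2)} $\phi$ is covariant if and only if
\begin{equation}\label{eq:orth}
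\phi(x)^*\phi(y)=0\qquad\text{whenever $p(x)$ and $p(y)$ are incomparable.}
\end{equation}
\end{lemma}

\begin{proof}
(1) Both sides are linear and continuous in $y$, and both equal
$\ip ux\phi(v)$ when $y=uv$ with $u\in E_s$ and $v\in E_r$.

(2) It suffices to test \eqref{eq:nica} on $S=\rankone wx$ and $T=\rankone yz$,
for which the left side is $\phi(w)\phi(x)^*\phi(y)\phi(z)^*$. If $s\le t$, then
by (1) this equals
\[
\phi\bigl(l(w)l(x)^*y\bigr)\phi(z)^*=\rho^\phi_t\bigl((S\otimes1)T\bigr),
\]
so \eqref{eq:nica} is automatic; the case $t\le s$ follows by taking adjoints.
If $s$ and $t$ are incomparable, then \eqref{eq:nica} says that
$\phi(x)^*\phi(y)=0$, since $\phi(w)$ and $\phi(z)$ are multiples of isometries.
\end{proof}

The Fock representation is covariant, because $l(x)$ has range in
$\bigoplus_{r\ge p(x)}E_r$. We write $\cov(P,E)$ for the unital $C^*$-algebra
generated by a universal covariant representation $i=i_E$, and $\phi_*$ for the
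unital homomorphism with $\phi_*\circ i=\phi$ determined by a covariant $\phi$.
(In \cite{fowrae} covariance is defined on Hilbert space, by requiring that the
projections onto the closed spans of the $\phi(E_s)\Hh$ multiply according to
$\vee$. These subspaces decrease as $s$ increases, so that condition too is
equivalent to \eqref{eq:orth}, and defines the same algebra.)

\begin{cor}\label{cor:wick}
The monomials $i(x)i(y)^*$, $x,y\in E$, span a dense subspace of $\cov(P,E)$.
\end{cor}

\begin{proof}
By Lemma~\ref{lemma:covariance}, each $i(x)^*i(y)$ is zero or has the form
$i(z)$ or $i(z)^*$. So the span is a ${}^*$-algebra, and it contains every
$i(x)=i(x)i(\Omega)^*$.
\end{proof}

\section{Faithful representations}

\begin{theorem}[Fowler {\cite[Theorem~2.3]{fowler}}]\label{theorem:faithful}
Let $P=*P^\lambda$ be the positive cone of a free product of totally-ordered
amenable groups, $E$ a product system over $P$, and $\phi$ a covariant
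representation of $E$ in a unital $C^*$-algebra $B$. Then
$\phi_*:\cov(P,E)\to B$ is injective if and only if
\begin{equation}\label{eq:faithful}
\prod_{s\in C}\bigl(1-\rho^\phi_s(1)\bigr)\ne0
\end{equation}
for every finite set $C\subseteq P\setminus\{e\}$ such that $\dim E_s<\infty$
for all $s\in C$.
\end{theorem}

\begin{remark}
The free product enters the proof only through Lemma~\ref{lemma:order}. The
theorem therefore holds for every submonoid of a group which satisfies the two
conclusions of that lemma, and this includes the semigroups of
\cite[Remark~2.4]{fowler}.
\end{remark}

Necessity is seen as in \cite{fowler}. For $C$ as above, put
$Y:=\prod_{s\in C}(1-\rho^i_s(1))$. Then $l_*(Y)\Omega=\Omega$ by
\eqref{eq:vacuum}, so $Y\ne0$. If $\phi_*$ is injective, then $\phi_*(Y)\ne0$,
which is \eqref{eq:faithful}.

For sufficiency we show in Proposition~\ref{prop:compare} that
$\ker\phi_*\subseteq\ker l_*=\{0\}$. We may assume that $B$ acts faithfully and
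unitally on a Hilbert space $\Hh$. The inclusion and the equality each rest on
one lemma. The first lemma supplies vectors in $\Hh$ which imitate $\Omega$.

\begin{lemma}\label{lemma:vacuum}
Suppose $\phi$ is a covariant representation on $\Hh$ which satisfies
\eqref{eq:faithful}, and $D$ is a finite subset of $P\setminus\{e\}$. Then there
are unit vectors $\xi_n\in\Hh$ such that
\begin{equation}\label{eq:approx}
\norm{\phi(x)^*\xi_n}\to0\qquad\text{whenever $p(x)\in D$.}
\end{equation}
\end{lemma}

\begin{proof}
If a sequence of unit vectors satisfies $\phi(u)^*\xi_n\to0$ for all $u\in E_s$,
then $\phi(uv)^*\xi_n=\phi(v)^*\phi(u)^*\xi_n\to0$ for all $v\in E_r$. By
linearity and density, $\phi(x)^*\xi_n\to0$ for all $x\in E_{sr}$. We may thus
replace $D$ by its set of minimal elements, and assume that distinct elements of
$D$ are incomparable.

Suppose $\dim E_s<\infty$ for every $s\in D$. The projections $\rho^\phi_s(1)$,
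$s\in D$, are mutually orthogonal, so \eqref{eq:faithful} gives a unit vector
$\xi$ which they all annihilate. For $s\in D$ and $x\in E_s$ we have
$\phi(x)^*\xi=\phi(x)^*\rho^\phi_s(1)\xi=0$, and we take $\xi_n:=\xi$.

Otherwise, for some $s\in D$ there is an infinite orthonormal sequence $(u_n)$
in $E_s$. Fix any unit vector $\xi$, and put $\xi_n:=\phi(u_n)\xi$. If
$x\in E_s$, then $\phi(x)^*\xi_n=\ip{u_n}{x}\xi\to0$. If
$p(x)\in D\setminus\{s\}$, then $\phi(x)^*\xi_n=0$ by \eqref{eq:orth}.
\end{proof}

The second lemma concerns an arbitrary covariant representation $\psi$ on a
Hilbert space $H$. Take $\theta:P\to\Gg$ as in Lemma~\ref{lemma:order}(2), and
let $V$ be the left regular representation of $\Gg$. Then
\[
\Psi(x):=\psi(x)\otimes V_{\theta(p(x))}
\]
defines a representation of $E$ on $H\otimes\ell^2(\Gg)$, which is covariant by
\eqref{eq:orth}. Writing $H_g:=H\otimes\delta_g$, we have
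$\Psi(x)H_h\subseteq H_{\theta(p(x))h}$. Any finitely many of the spaces $H_g$
lie in an invariant subspace on which $\Psi$ is a multiple of $l$:

\begin{lemma}\label{lemma:wold}
For every finite set $F\subseteq\Gg$ there are a Hilbert space $N$ and an
isometry $U:\Ff\otimes N\to H\otimes\ell^2(\Gg)$, whose range contains
$H\otimes\ell^2(F)$, such that
\begin{equation}\label{eq:intertwine}
U(l(x)\otimes1)=\Psi(x)U\qquad\text{for all $x\in E$.}
\end{equation}
\end{lemma}

\begin{proof}
For $g\in F$, let $R_g\subseteq H_g$ be the closed span of the subspaces
\[
\Psi(z)H_h,\qquad\text{where $h\in F$, $p(z)\ne e$ and $\theta(p(z))h=g$.}
\]
Put $N:=\bigoplus_{g\in F}(H_g\ominus R_g)$. If $p(z)\ne e$ and $h\in F$, then
$\Psi(z)H_h$ lies either in some $R_g$ with $g\in F$ or in some $H_g$ with
$g\notin F$. Hence $\Psi(z)N\perp N$.

If $p(x)\ne p(y)$, then by Lemma~\ref{lemma:covariance} the operator
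$\Psi(x)^*\Psi(y)$ is zero, or is $\Psi(z)$ or $\Psi(z)^*$ with $p(z)\ne e$; so
$\Psi(x)N\perp\Psi(y)N$. If $p(x)=p(y)$, then $\Psi(x)^*\Psi(y)=\ip yx1$.
Therefore $U(x\otimes\eta):=\Psi(x)\eta$ defines an isometry on $\Ff\otimes N$.
It satisfies \eqref{eq:intertwine}, so its range $M$ is a closed
$\Psi(E)$-invariant subspace, and $M\supseteq U(\Omega\otimes N)=N$.

Suppose $g\in F$ and $H_g\not\subseteq M$. Since $N\subseteq M$, we have
$R_g\not\subseteq M$. Since $M$ is invariant, there are then $h\in F$ and
$s\ne e$ with $g=\theta(s)h$ and $H_h\not\subseteq M$. Now repeat the argument
with $h$. As $F$ is finite, some $k\in F$ is reached twice, giving
$k=\theta(s_1\dotsm s_n)k$ with $n\ge1$ and every $s_j\ne e$. This contradicts
Lemma~\ref{lemma:order}(2).
\end{proof}

\begin{prop}\label{prop:compare}
\textup{(1)} If $\phi$ is covariant and satisfies \eqref{eq:faithful}, then
$\ker\phi_*\subseteq\ker l_*$.

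\textup{(2)} $l_*$ is injective.
\end{prop}

\begin{proof}
(1) Let $X=\sum_ji(x_j)i(y_j)^*$ be a finite sum, and apply
Lemma~\ref{lemma:vacuum} to the set $D$ of all the $p(x_j)$ and $p(y_j)$ other
than $e$. A term with $p(x_j)=p(y_j)=e$ is a scalar multiple of $1$. For every
other term,
\[
\ip{\phi(y_j)^*\xi_n}{\phi(x_j)^*\xi_n}\to0=\ip{l(y_j)^*\Omega}{l(x_j)^*\Omega}
\]
by \eqref{eq:approx} and \eqref{eq:vacuum}. Thus
$\ip{\phi_*(X)\xi_n}{\xi_n}\to\ip{l_*(X)\Omega}{\Omega}$, and so
\[
\abs{\ip{l_*(X)\Omega}{\Omega}}\le\norm{\phi_*(X)}.
\]
By Corollary~\ref{cor:wick}, this inequality holds for every $X\in\cov(P,E)$. If
$\phi_*(X)=0$, we apply it to $i(y)^*Xi(x)$ and obtain $\ip{l_*(X)x}{y}=0$ for
all $x,y\in E$. Hence $l_*(X)=0$.

(2) Represent $\cov(P,E)$ faithfully and unitally on a Hilbert space $H$, and
take $\psi=i$ in Lemma~\ref{lemma:wold}. By F{\o}lner's criterion \cite{folner},
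there is a net of nonempty finite sets $F\subseteq\Gg$ for which the unit
vectors $f_F:=\abs F^{-1/2}1_F$ satisfy
\[
\norm{V_gf_F-f_F}^2=\abs{gF\mathbin\triangle F}/\abs F\to0
\qquad\text{for every $g\in\Gg$.}
\]
Let $U_F$ be the isometry which the lemma provides for $F$, and define
$J_F\xi:=\xi\otimes f_F$ for $\xi\in H$. The range of $J_F$ lies in that of
$U_F$, so $W_F:=U_F^*J_F$ is an isometry. The adjoint of \eqref{eq:intertwine}
gives, for $x\in E$,
\begin{align*}
\norm{(l(x)^*\otimes1)W_F-W_F\,i(x)^*}
&=\norm{U_F^*\bigl(\Psi(x)^*J_F-J_F\,i(x)^*\bigr)}\\
&\le\norm x\,\norm{V_{\theta(p(x))}^*f_F-f_F}\to0.
\end{align*}
Since $W_F^*W_F=1$, it follows that
\[
W_F^*\bigl(l(x)l(y)^*\otimes1\bigr)W_F\to i(x)i(y)^*
\qquad\text{in norm, for all $x,y\in E$.}
\]
Hence $\norm X\le\norm{l_*(X)}$ for every $X$ in the span of the monomials, and
by Corollary~\ref{cor:wick} for every $X\in\cov(P,E)$.
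\end{proof}

This completes the proof of Theorem~\ref{theorem:faithful}. We end by recording
Fowler's application to simplicity \cite[Corollary~2.8]{fowler}, with his
argument. When $\Lambda$ is a singleton it contains the simplicity of
$\Oo_\infty$ \cite{cuntz} and of Dinh's algebras with infinite-dimensional
fibers \cite{dinh}.

\begin{cor}
Suppose that some $P^\mu$ is nontrivial and that $\dim E_s=\infty$ for all
$s\in P^\mu\setminus\{e\}$. Then $\cov(P,E)$ is simple.
\end{cor}

\begin{proof}
Every quotient map onto a nonzero algebra is $\phi_*$ for some covariant $\phi$,
so it is enough to verify \eqref{eq:faithful}. Fix $t\in P^\mu\setminus\{e\}$
and a unit vector $u\in E_t$. If $s\ne e$ is comparable with $t$, then either
$s\in P^\mu$ or $E_s\cong E_t\otimes E_{t^{-1}s}$, and in both cases
$\dim E_s=\infty$. So if $C$ is as in Theorem~\ref{theorem:faithful}, no element
of $C$ is comparable with $t$, and \eqref{eq:orth} gives
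$\prod_{s\in C}(1-\rho^\phi_s(1))\,\phi(u)=\phi(u)\ne0$.
\end{proof}

\end{document}
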